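\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\tr}{\widetilde{\rho}}
\newcommand{\eg}{\widetilde{g}_4}
\newcommand{\bg}{\widetilde{bg}_4}
\newcommand{\one}{\mathbf{1}_{-}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lk}{lk}

\title[The optimal equivariant signature bound]{Strongly invertible knots, fixed circles,\\ and the optimal signature bound\\ for the equivariant four-genus}
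\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best lower bounds for the equivariant four-genus and the butterfly four-genus of a strongly invertible knot that can be extracted from its signature function.
\end{abstract}

\maketitle

\section{Introduction}

A knot $K\subset S^3$ is \emph{strongly invertible} when it comes with an orientation-preserving involution $\rho$ of $S^3$ that maps $K$ to itself and reverses its orientation. The knot cuts the axis of $\rho$ into two half-axes $h$ and $h'$, and a \emph{direction} singles out $h$ and orients it \cite{Sa}. The \emph{equivariant four-genus} $\eg(K)$ is the least genus of an orientable surface in $B^4$ with boundary $K$ that is invariant under some involution extending $\rho$. Requiring the fixed arc to separate the surface gives the \emph{butterfly four-genus} $\bg(K)$ of Boyle and Issa \cite{BI}, which may be infinite.

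Building on \cite{BI}, Alfieri and Boyle \cite{AB} defined an equivariant signature $\ts(K)$ and proved that $|\ts(K)|\le 2\bg(K)$. They also showed that this inequality fails for $\eg(K)$. Lower bounds for $\eg(K)$ have since been found using Floer and Khovanov homology \cite{DMS,BDMS} and the Blanchfield pairing \cite{MP}. The strongest signature bounds so far come from the work of Di Prisa \cite{DP}, who placed $\ts$ in a one-parameter family of signatures and proved that its half-jumps $\widetilde J$ satisfy $|\widetilde J|\le 4\eg(K)$ \cite[Theorem 7.7]{DP}. Ielo \cite[Remark 2.20]{Ie} recently noted that the same method bounds certain differences of these signatures by $8\eg(K)$. In this paper we find the optimal bounds.

Let $F$ be an invariant Seifert surface for $K$ that contains $h'$, let $A$ be its Seifert matrix, and let $P$ be the matrix of $\rho_*$ on $H_1(F)$. Cutting $F$ along $h'$ leaves two boundary curves. Orient both parallel to $h'$ and call their linking number $n(F)$. For a real number $t\ne0,1$ that is not a root of the Alexander polynomial $\Delta_K$, put
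\begin{equation}\label{eq:def}
\ts_t(K)=\sigma\big((t-1)AP+(t^{-1}-1)A^TP\big)+
\begin{cases}0&\text{if }t>0,\\ 2n(F)&\text{if }t<0,\end{cases}
\end{equation}
where $\sigma$ denotes the signature of a symmetric matrix. We will see that this does not depend on $F$, that $\ts_t=\ts_{1/t}$, and that $\ts_{-1}=\ts$. Up to signs, a change of parameter and the choice of half-axis, these are Di Prisa's signatures.

\begin{thm}\label{thm:ineq}
Let $K$ be a directed strongly invertible knot. For all $s,t$ at which \eqref{eq:def} is defined,
\begin{enumerate}
\item $|\ts_t(K)|\le 2\eg(K)$ if $t>0$;
\item $|\ts_t(K)-\ts_s(K)|\le 4\eg(K)$ if $s,t<0$;
\item $|\sigma(K)|+|\ts_t(K)-\ts(K)|\le 4\eg(K)$ if $t<0$;
\item $|\ts_t(K)|\le 2\bg(K)$, and $|\sigma(K)|+|\ts(K)|\le 2\bg(K)$.
\end{enumerate}
Inequalities \textup{(1)} and \textup{(2)} also hold for locally flat surfaces and continuous involutions of $B^4$.
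\end{thm}

Part (4) strengthens the theorem of Alfieri and Boyle, and part (1) is a bound with the classical constant and no butterfly hypothesis. Parts (1) and (2) imply $|\widetilde J|\le2\eg(K)$. For an algebraically slice knot $K$ of genus one with $\Delta_K\neq1$, Miller and Powell \cite{MP} proved that $\eg(\#^kK)\ge k/4$. We obtain the sharp estimate.

\begin{cor}\label{cor:sum}
Suppose that $\Delta_K$ has a positive real root, or a root on the unit circle, of odd multiplicity. This holds whenever $K$ has genus one and $\Delta_K\ne1$. Then $\eg(\#^kK)\ge k$, smoothly and topologically.
\end{cor}

Theorem \ref{thm:ineq} does not exhaust the information in the signatures. To state the full result, set $u=t+t^{-1}$ and combine $\ts_t$ with the Tristram--Levine signatures $\sigma_t$ into a single step function on $\R$, the \emph{signature function}
\[
f_K(u)=\begin{cases}\sigma_t(K)&\text{if }|u|<2,\\ \ts_t(K)&\text{if }|u|>2.\end{cases}
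\]
We identify step functions that agree outside a finite set. The limits of $f_K$ at $-2$ from the right and from the left are $\sigma(K)$ and $\ts(K)$. For a step function $f$ and $\beta\in\R$ write
\[
m_\beta=\tfrac12\big(f(\beta^+)+f(\beta^-)\big),\qquad j_\beta=\tfrac12\big(f(\beta^+)-f(\beta^-)\big).
\]
Let $J_\beta$ be the maximum of $|j_\alpha|$ over the real Galois conjugates $\alpha$ of $\beta$, including $\beta$ itself, with $J_\beta=0$ for transcendental $\beta$. Taking $f=f_K$, define intervals
\[
I_\beta=[\,m_\beta-J_\beta,\ m_\beta+J_\beta\,]\quad(\beta\ne-2),\qquad
I_{-2}=\big[\,\ts(K)-|\sigma(K)|,\ \ts(K)+|\sigma(K)|\,\big].
\]
Only finitely many different intervals occur.

\begin{defi}
Let $g\ge0$ and $n$ be integers with $n\equiv g \pmod 2$, and with $n=0$ if $g=0$. The pair $(g,n)$ \emph{controls} $K$ if
\[
I_\beta\subset[-2g,\,2g]\ \text{ for }\beta>-2,\qquad I_\beta\subset[2n-2g,\,2n+2g]\ \text{ for }\beta\le-2.
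\]
Let $\gamma(K)$ be the least $g$ for which some pair $(g,n)$ controls $K$, and let $\gamma_b(K)$ be the least even $g$ for which $(g,0)$ controls $K$.
\end{defi}

\begin{thm}\label{thm:main}
Every directed strongly invertible knot $K$ satisfies
\[
\eg(K)\ge\gamma(K)\qquad\text{and}\qquad\bg(K)\ge\gamma_b(K).
\]
Moreover, there are directed strongly invertible knots $K'$ and $K''$ with $f_{K'}=f_{K''}=f_K$ such that $\eg(K')=\gamma(K)$ and $\bg(K'')=\gamma_b(K)$.
\end{thm}

Thus no lower bound for either genus that depends only on the signature function improves on Theorem \ref{thm:main}, even for a single knot.

The proof uses the form $\lambda(v,\tr w)$, where $\lambda$ is the intersection form on the infinite cyclic cover of a surface exterior and $\tr$ lifts $\rho$. It is a four-dimensional counterpart of the twisted Blanchfield pairing used in \cite{MP,Ie}. The use of Galois conjugates is due to Livingston \cite{L1} in the non-equivariant setting. The main new difficulty is that an invariant surface may contain fixed circles. We treat these by producing homology classes from the disks they bound in the fixed set, as Arnold \cite{Ar} did for the ovals of a real plane curve. The construction of $K'$ and $K''$ combines Taylor's method of keeping a trivial link on a Seifert surface \cite{Ta} with the idea of prescribing roots of Alexander polynomials \cite{CL,L2}.

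\section{Equivariant surfaces and the correction term}

\subsection{Equivariant surfaces}\label{sec:surfaces}
We work smoothly unless stated otherwise. An \emph{equivariant surface} for $K$ is a connected orientable surface $\Sigma\subset B^4$ with boundary $K$, together with an involution of $B^4$, again called $\rho$, that extends the strong inversion and preserves $\Sigma$. The involution reverses the orientation of $\Sigma$ and of its meridian. By Smith theory its fixed set is a disk $D$, and $D\cap\Sigma$ consists of one arc and some \emph{fixed circles}. If the arc separates $\Sigma$ we call $\Sigma$ a \emph{butterfly surface}. In that case $\rho$ exchanges the two halves, so the genus is even and there are no fixed circles.

Color the regions of $D\setminus\Sigma$ like a checkerboard. This writes $D$ as a union of closed subsurfaces $D_+\supset h'$ and $D_-\supset h$ that meet along $D\cap\Sigma$. Let $W$ be the double cover of $B^4$ branched along $\Sigma$. Near a point of $D\cap\Sigma$ we may take $\rho$ to be conjugation on $\C^2$, with $\Sigma=\C\times0$ and covering map $(z,w)\mapsto(z,w^2)$. This shows that the fixed set of one lift of $\rho$ to $W$ is the preimage of $D_+$, and that of the other is the preimage of $D_-$. The first is the \emph{distinguished lift}. Let $E_\pm\subset H_2(W;\Q)$ be its $(\pm1)$-eigenspaces, and let $\sigma(E_\pm)$ be the signatures of the intersection form on them.

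\subsection{The equivariant signature}
Attach to $K$ an invariant band with core $h'$, twisted so that surgery along it gives a two-component link of linking number zero. An edge of the band lifts to a longitude of the preimage of $h'$ in $\partial W$. Let $e(\Sigma)$ be the self-intersection number, relative to this longitude, of the fixed surface of the distinguished lift.

\begin{thm}[{\cite[Sections 5 and 7, arXiv version]{AB}}]\label{thm:AB}
The integer $\ts(K)=\sigma(E_+)-\sigma(E_-)-e(\Sigma)$ does not depend on $\Sigma$. If $\Sigma$ is a butterfly surface then $e(\Sigma)=0$.
\end{thm}

\subsection{Invariant Seifert surfaces}
By an \emph{invariant Seifert surface} we always mean a connected one that meets the axis exactly in $h'$. Such surfaces exist \cite{HHS}, and we regard them as equivariant surfaces by pushing them into $B^4$. Since $\rho$ exchanges the two sides of $F$, the Seifert form $\theta(y,z)=\lk(y,z^+)$ satisfies $\theta(\rho y,\rho z)=\theta(z,y)$. In particular the matrix in \eqref{eq:def} is symmetric. The two boundary curves of $F$ cut along $h'$ represent the same class $c\in H_1(F)$, which is dual to $h'$, and $n(F)=\theta(c,c)$.

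\begin{lem}\label{lem:euler}
If $F$ has genus $g$, then $e(F)=-2n(F)$ and $n(F)\equiv g\pmod2$.
\end{lem}

\begin{proof}
The region $D_+$ is the trace of $h'$ as $F$ is pushed into $B^4$. The normal field of $h'$ in $F$ extends over this trace, and it lifts to a nowhere-zero normal field on the fixed disk in $W$. The band along $h'$ that lies in $F$ gives a link of linking number $n(F)$, so $-n(F)$ full twists turn it into the band that defines $e$. Each twist lifts to two twists in $\partial W$. Hence $e(F)=-2n(F)$.

The quotient $F/\rho$ has one boundary component and first Betti number $g$. If it is orientable, then $g$ is even, $h'$ separates $F$, and $c=0$. Otherwise it is a boundary connected sum of $g$ M\"obius bands. Then $F$ is abstractly a sum of $g$ genus one surfaces along their fixed arcs, and $c=\sum_{i=1}^g(y_i+\rho y_i)$ with $y_i$ in the $i$th summand and $y_i\cdot\rho y_i=\pm1$. The function $y\mapsto\theta(y,y)\bmod2$ is a $\rho$-invariant quadratic refinement of the intersection form, so its value on $c$ is $g$.
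\end{proof}

\section{Lifting the strong inversion to the infinite cyclic cover}

\subsection{Equivariant forms}
Give $\Q(t)$ the involution $\bar t=t^{-1}$, whose fixed field is $\Q(u)$. An \emph{equivariant form} is a finite-dimensional $\Q(t)$-vector space $V$ with a nonsingular Hermitian form $\lambda$, linear in the first variable, and an antilinear involution $\tr$ such that $\lambda(\tr v,\tr w)=\overline{\lambda(v,w)}$. Then
\[
\lambda^\rho(v,w)=\lambda(v,\tr w)
\]
is a symmetric \emph{bilinear} form. The invariant vectors $v+\tr v$ and $(t-t^{-1})(v-\tr v)$ span $V$. In a basis of invariant vectors $\lambda$ and $\lambda^\rho$ have the same matrix, which is symmetric with entries in $\Q(u)$. We may take it to be diagonal, with square-free entries $\nu_i\in\Q[u]$. Put
\[
f_V(u)=\sum_i\sgn\nu_i(u).
\]
In any basis of $V$, and for all but finitely many $t$, the number $f_V(t+t^{-1})$ is the signature of $\lambda$ at $t$ if $|t|=1$, and the signature of $\lambda^\rho$ at $t$ if $t$ is real. So $f_V$ is well defined and additive, and both signatures are unchanged by $t\mapsto t^{-1}$.

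\subsection{The form of a surface}
Let $\Sigma$ be an equivariant surface of genus $g$, with exterior $X$ and infinite cyclic cover $\widetilde X$. Put $\Lambda=\Z[t^{\pm1}]$ and
\[
V_\Sigma=H_2(X;\Q(t)),\qquad\lambda(v,w)=\sum_i(v\cdot t^iw)\,t^i .
\]
Let $\tr$ be the lift of $\rho$ to $\widetilde X$ that fixes a chosen lift of $h'$. It is an orientation-preserving involution with $\tr\, t=t^{-1}\tr$, so $\lambda(\tr v,\tr w)=\overline{\lambda(v,w)}$. Other choices of the lift of $h'$ conjugate $\tr$ by a power of $t$. We write $f_\Sigma$ for $f_{V_\Sigma}$, and $\cO_\pm$ for the localization of $\Q[t^{\pm1}]$ at $t=\pm1$.

\begin{lem}\label{lem:local}
The space $V_\Sigma$ is an equivariant form of dimension $2g$. Moreover:
\begin{enumerate}
\item[(a)] $f_\Sigma$ vanishes near $u=2$.
\item[(b)] $H_2(X;\cO_-)$ is free and $\lambda$ is unimodular on it. Setting $t=-1$ gives $H_2(W;\Q)$, with a positive multiple of its intersection form and with the distinguished lift. In particular $m_{-2}(f_\Sigma)=\sigma(E_+)$ and $j_{-2}(f_\Sigma)=\sigma(E_-)$. Also $H_1(W;\Q)=H_3(W;\Q)=0$.
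\end{enumerate}
\end{lem}

\begin{proof}
We have $H_1(X)=\Z$, $H_3(X)=0$ and $\chi(X)=2g$. By the exact sequence of the infinite cyclic cover, $t-1$ acts surjectively on the finitely generated modules $H_1(X;\Lambda)$ and $H_3(X;\Lambda)$. So they are killed by an element of $\Lambda$ whose value at $1$ is $1$, and whose value at $-1$ is therefore odd. Hence $H_1(X;\cO_\pm)=H_3(X;\cO_\pm)=0$, and $\dim V_\Sigma=2g$.

The boundary $\partial X$ is the union of the knot exterior $X_K$ and $\Sigma\times S^1$, and the second piece is covered by $\Sigma\times\R$. As $\Delta_K(\pm1)\ne0$, the Mayer--Vietoris sequence gives
\[
H_*(\partial X;\cO_-)=0,\qquad H_1(\partial X;\cO_+)\cong\big(\cO_+/(t-1)\big)^{2g}.
\]
By duality and universal coefficients, $H_2(X,\partial X;\cO_\pm)$ is the conjugate dual of $H_\pm=H_2(X;\cO_\pm)/\text{torsion}$. The sequence of the pair then shows that the adjoint of $\lambda$ on $H_\pm$ has cokernel $H_1(\partial X;\cO_\pm)$. So $\lambda$ is unimodular on $H_-$, and on $H_+$ its matrix is $1-t$ times an invertible matrix. The same is true of $\lambda^\rho$, because $\tr$ preserves $H_\pm$.

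It follows that the signature of $\lambda^\rho$ changes sign as $t$ crosses $1$ along the real line, and that the signature of $\lambda$ changes sign as $t$ crosses $1$ along the circle. Both are invariant under $t\mapsto t^{-1}$. This proves (a).

The module $H_2(X;\cO_-)\cong H_2(X,\partial X;\cO_-)$ is free, and it is the only nonzero homology of $X$ over $\cO_-$. So its reduction at $t=-1$ is the part of $H_*(W;\Q)$ on which the deck transformation acts as $-1$. The invariant part is $H_*(B^4;\Q)$. This proves (b), since the signatures of $\lambda$ and $\lambda^\rho$ near $t=-1$ are then $\sigma(E_+)+\sigma(E_-)$ and $\sigma(E_+)-\sigma(E_-)$.
\end{proof}

Let $\one$ denote the indicator function of $(-\infty,-2)$.

\begin{lem}\label{lem:glue}
If $\Sigma_1$ and $\Sigma_2$ are equivariant surfaces for $K$, then $f_{\Sigma_1}-f_{\Sigma_2}$ is a constant multiple of $\one$.
\end{lem}

\begin{proof}
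Glue the two balls to obtain a closed invariant surface in $S^4$, with exterior $Y=X_1\cup_{X_K}-X_2$. The lifts $\tr$ glue as well. Since $H_*(X_K;\Q(t))=0$, the space $H_2(Y;\Q(t))$ is the orthogonal sum of the equivariant forms $V_{\Sigma_1}$ and $-V_{\Sigma_2}$.

The boundary of $Y$ is a circle bundle whose fiber acts as $t$, so it is acyclic over the principal ideal domain $\mathcal P=\Q[t^{\pm1},(1-t)^{-1}]$. By duality, $\lambda$ and $\lambda^\rho$ are unimodular on $H_2(Y;\mathcal P)/\text{torsion}$. Their signatures therefore cannot jump at any $t\ne0,1$. Thus $f_{\Sigma_1}-f_{\Sigma_2}$ is constant on each of $(-\infty,-2)$, $(-2,2)$ and $(2,\infty)$. By Lemma \ref{lem:local}(a) it vanishes on the last two.
\end{proof}

\subsection{Computation from a Seifert surface}

\begin{lem}\label{lem:seifert}
If $F$ is an invariant Seifert surface, then $V_F=H_1(F)\otimes\Q(t)$, and for $y,z\in H_1(F)$ we have
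\[
\lambda(y,z)=(1-t)\,\theta(y,z)+(1-t^{-1})\,\theta(z,y),\qquad \tr y=-\rho_*y .
\]
\end{lem}

\begin{proof}
The first formula is standard (see \cite{Ko}), and we recall the argument in order to follow $\tr$. Cutting $B^4$ along the trace of the isotopy that pushes $F$ inside leaves a four-ball. The cover $\widetilde X$ is a union of copies $Z_i=t^iZ_0$ of this ball, with the positive side of the trace in $Z_i$ glued to the negative side in $Z_{i+1}$. So $H_2(X;\Lambda)=H_1(F)\otimes\Lambda$, where a curve $y$ corresponds to the cone on $y^+$ in $Z_0$ minus the cone on $y^-$ in $Z_1$. Cones intersect according to the linking numbers of their boundaries, which gives $\lambda$. Let $\tr$ fix the lift of $h'$ in the wall between $Z_0$ and $Z_1$. It exchanges these two balls and takes $y^\pm$ to $(\rho y)^\mp$, so $\tr y=-\rho_*y$.
\end{proof}

Recall that $\Delta_K(t)=\delta_K(u)$ for a polynomial $\delta_K$ in the set
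\[
\cS=\{d\in\Z[u] : d(2)=1\}.
\]

\begin{prop}\label{prop:f}
The function $f_K$ is well defined, even-valued, and additive under equivariant connected sum. Moreover:
\begin{enumerate}
\item[(a)] $f_K=f_\Sigma-e(\Sigma)\one$ for every equivariant surface $\Sigma$. In particular $f_K$ vanishes near $2$.
\item[(b)] $f_K(-2^+)=\sigma(K)$ and $f_K(-2^-)=\ts_{-1}(K)=\ts(K)$, and $j_{-2}(f_K)$ is even.
\item[(c)] For $\beta\ne-2$, the half-jump $j_\beta(f_K)$ vanishes unless $\delta_K(\beta)=0$, and it has the parity of the multiplicity of $\beta$ as a root of $\delta_K$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:local}(b) and \ref{lem:glue} and Theorem \ref{thm:AB}, the function $f_\Sigma-e(\Sigma)\one$ is independent of $\Sigma$, and its left limit at $-2$ is $\ts(K)$. For $\Sigma=F$ it is the function defined in the introduction, by Lemmas \ref{lem:euler} and \ref{lem:seifert}. It is even-valued because $\dim V_F$ and $e(F)$ are even. Under boundary connected sum along $h'$, the data $A$, $P$ and $n(F)$ add.

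Since $\rho_*$ reverses the intersection form of $F$, both of its eigenspaces have dimension $g(F)$. So $j_{-2}(f_K)=\sigma(E_-)-n(F)$ is even by Lemma \ref{lem:euler}.

For (c), take a basis of eigenvectors of $\rho_*$ and multiply those with eigenvalue $1$ by $t-t^{-1}$. This gives an invariant basis of $V_F$ in which $\lambda$ has entries in $\Q[u]$. Its determinant is $\delta_K$ times a nonzero constant and powers of $u\pm2$. The signature can jump only at a zero of the determinant, and the half-jump is odd exactly when the determinant changes sign.
\end{proof}

\section{Fixed circles and the lower bound}

\subsection{The rank inequality}
The following is Livingston's argument \cite{L1}, applied on the whole real line.

\begin{lem}\label{lem:rank}
If $V$ is an equivariant form of dimension $2g$, then $f_V$ satisfies $|m_\beta|+J_\beta\le2g$ for every $\beta\in\R$.
\end{lem}

\begin{proof}
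Suppose that exactly $k$ of the square-free diagonal entries $\nu_i\in\Q[u]$ vanish at $\beta$. The same $k$ entries vanish at every conjugate of $\beta$, so $J_\beta\le k$. Only the other entries contribute to $m_\beta$, so $|m_\beta|\le2g-k$.
\end{proof}

\subsection{Disks in the fixed set}
Let $R\subset D$ be a disk whose boundary is a fixed circle $C$ and whose interior misses $\Sigma$. The normal field of $C$ in $\Sigma$ is normal to $D$. Let $\kappa(R)\in\Z$ be the obstruction to extending it to a nowhere-zero normal field on $R$.

\begin{lem}\label{lem:disk}
If $\Sigma$ has genus $\eg(K)$, then $\kappa(R)\ne0$. In general there is a class $w_R\in H_2(X;\cO_-)$ with
\[
\lambda(w_R,w_R)=\kappa(R),\qquad
\tr w_R=\begin{cases}w_R&\text{if }R\subset D_+,\\ t\,w_R&\text{if }R\subset D_-,\end{cases}
\]
and disjoint disks give orthogonal classes.
\end{lem}

\begin{proof}
Suppose that $\kappa(R)=0$, and push $R$ off in both directions along a nowhere-zero extension of the field. This gives two disjoint disks that are exchanged by $\rho$ and meet $\Sigma$ only in the boundary of an invariant annular neighborhood of $C$. Replace the annulus by the disks. The circle $C$ does not separate $\Sigma$, because $\rho$ exchanges its two sides and preserves $K$. So we obtain an equivariant surface of smaller genus.

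For the second statement, lift $R\cap X$ to a disk $\widetilde R\subset\widetilde X$. Then $\tr\widetilde R=t^i\widetilde R$, and $i$ is even exactly when $R\subset D_+$, by Section \ref{sec:surfaces}. Changing the lift, we may assume that $i\in\{0,1\}$. The torus in $\partial X$ over $C$ lifts to a cylinder $C\times\R$. The part of this cylinder between $\partial\widetilde R$ and $t\,\partial\widetilde R$ closes up $\widetilde R-t\widetilde R$ to a sphere $v$.

Push $R$ off along a generic extension of the normal field. The new disk meets $R$ algebraically $\kappa(R)$ times, and its boundary is a parallel copy of $C$ in $\Sigma$. The sphere built from it is homologous to $v$, and the two cylinders are disjoint. Hence $\lambda(v,v)=(1-t)(1-t^{-1})\kappa(R)$. Put $w_R=v/(1-t)$. The isomorphism $H_2(X;\cO_-)\to H_2(X,\partial X;\cO_-)$ takes $w_R$ to $[\widetilde R]$, so $\tr w_R=t^iw_R$. Disjoint disks give spheres with disjoint images in $X$.
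\end{proof}

The line spanned by $w_R$ contains the invariant vector $w_R$ if $R\subset D_+$, and the invariant vector $(1+t)w_R$ if $R\subset D_-$. So when $\kappa=\kappa(R)\neq0$ it is an orthogonal summand of $V_\Sigma$, with diagonal entry $\kappa$ or $\kappa\,(u+2)$ respectively. The signs of these two entries differ by a multiple of $\one$. This lets us correct any imbalance between $E_+$ and $E_-$.

\begin{prop}\label{prop:lower}
Let $g=\eg(K)$. Then some pair $(g,n)$ controls $K$. If $K$ bounds a butterfly surface of genus $g'$, then $(g',0)$ controls $K$.
\end{prop}

\begin{proof}
Let $\Sigma$ be an equivariant surface of genus $g$. We first find an equivariant form $V$ of dimension $2g$ such that $f_V-f_\Sigma$ is a multiple of $\one$ and
\begin{equation}\label{eq:balanced}
|m_{-2}(f_V)|\le g,\qquad|j_{-2}(f_V)|\le g,\qquad j_{-2}(f_V)\equiv g\pmod2 .
\end{equation}

Put $k=\chi(D_+)-1$. Since $\chi(D_+)+\chi(D_-)=2$, we have $\chi(D_-)-1=-k$. The fixed set of the distinguished lift is the double of $D_+$ along $D\cap\Sigma$, which has Euler characteristic $2k+1$. The Lefschetz formula and Lemma \ref{lem:local} give
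\[
\dim E_\pm=g\pm k .
\]
If $k=0$ we take $V=V_\Sigma$.

Suppose that $k>0$. Then at least $k+1$ components of $D_+$ are disks, and only one component meets $\partial D$. So there are $k$ disjoint disks $R_1,\dots,R_k\subset D_+$ as in Lemma \ref{lem:disk}, and their numbers $\kappa_i$ are nonzero. They span an orthogonal summand of $V_\Sigma$ with diagonal entries $\kappa_i$. Define $V$ by replacing these entries with $\kappa_i\,(u+2)$. With $\epsilon=\sum\sgn\kappa_i$ we have $f_V=f_\Sigma-2\epsilon\one$, so
\[
m_{-2}(f_V)=\sigma(E_+)-\epsilon,\qquad j_{-2}(f_V)=\sigma(E_-)+\epsilon .
\]
At $t=-1$ the classes $w_{R_i}$ become orthogonal vectors in $E_+$ whose squares have the signs of the $\kappa_i$. So the first number is the signature of their orthogonal complement in $E_+$, and the second is the signature of the sum of their span and $E_-$. Both spaces are nondegenerate of dimension $g$, which gives \eqref{eq:balanced}. If $k<0$, we use $|k|$ disks in $D_-$ and replace $\kappa_i\,(u+2)$ with $\kappa_i$. The classes now lie in $E_-$, and the same count applies with $E_+$ and $E_-$ exchanged.

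Both $f_K$ and $f_V$ are even-valued, so $f_K=f_V+2n\one$ for an integer $n$. Since $j_{-2}(f_K)=j_{-2}(f_V)-n$ is even, $n\equiv g\pmod2$. For $\beta\ne-2$ the functions $f_K$ and $f_V$ have the same $J_\beta$, so Lemma \ref{lem:rank} gives the required inclusion of $I_\beta$. Writing $m$ and $j$ for $m_{-2}(f_V)$ and $j_{-2}(f_V)$, we also have
\begin{equation}\label{eq:minus2}
|\sigma(K)|+|\ts(K)-2n|=|m+j|+|m-j|=2\max(|m|,|j|)\le2g ,
\end{equation}
which is the required inclusion of $I_{-2}$.

A butterfly surface has no fixed circles, so $k=0$ and no minimality is needed. In that case $V=V_\Sigma$, and $n=0$ by Theorem \ref{thm:AB}. This proves the second statement. It also gives $n=0$ when $g=0$, because a disk is a butterfly surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
We have $\ts_t(K)\in I_{t+t^{-1}}$, so (1), (2) and (4) follow at once from Proposition \ref{prop:lower}. For (3), add $|\ts_t(K)-2n|\le2g$ to \eqref{eq:minus2}.

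Now let $\Sigma$ be locally flat of genus $g$, and let $\rho$ be a continuous involution of $B^4$ that extends the strong inversion and preserves $\Sigma$. The surface has a normal bundle \cite[Section 9.3]{FQ}, so $B^4\setminus\Sigma$ is homotopy equivalent to a compact exterior $X$. The involution need not preserve $X$, but its lift acts on the twisted homology of $B^4\setminus\Sigma$ and preserves intersection numbers. This is all that is used in the definition of $V_\Sigma$, in the computation of its dimension, and in the proofs of Lemmas \ref{lem:local}(a) and \ref{lem:glue}. Comparing $\Sigma$ with a Seifert surface, we see that $f_K-f_\Sigma$ is a multiple of $\one$. Since $|f_\Sigma|\le2g$, this gives (1) and (2).
\end{proof}

\section{Realization of signature functions}

\subsection{Changing the form without changing the genus}
Let $\Gamma\subset\Q(t)$ be the ring of fractions $a/b$ with $a,b\in\Lambda$ and $b(1)=1$.

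\begin{lem}\label{lem:modify}
Let $F_0$ be an invariant Seifert surface with form $\lambda_0$. Let $\psi$ be a Hermitian form on $V_{F_0}$ that takes values in $\Gamma$ on $H_1(F_0)$ and satisfies $\psi(\tr v,\tr w)=\overline{\psi(v,w)}$. Then $\lambda_0+4(2-u)^2\psi$ defines an equivariant form $V$, and there is a directed strongly invertible knot $K'$ with
\[
f_{K'}=f_V+2n(F_0)\one
\]
that bounds an equivariant surface equivariantly diffeomorphic to $F_0$.
\end{lem}

\begin{proof}
Lifting a handle decomposition of $F_0/\rho$, present $F_0$ as a disk containing $h'$ with bands $y_1,\dots,y_{2g}$ that $\rho$ exchanges in pairs. We use the same letter for a band and for the curve through it. Let $\Psi$ be the matrix of $\psi$ in this basis.

Put $s=1-t^{-1}$. Every element of $\Gamma$ has the form $a(s)/b(s)$ with $a,b\in\Z[s]$ and $b(0)=1$. Its Taylor coefficients in $s$ are integers that satisfy a monic integral linear recurrence. Using the companion matrix of the recurrence, we can write the element as $L_1(I+sL_0)^{-1}L_2$ for an integer row $L_1$, square matrix $L_0$ and column $L_2$. Taking block sums over the entries of $(t-1)\Psi$, we find integer matrices $L_0$, $L_1$, $L_2$, of sizes $k\times k$, $2g\times k$ and $k\times2g$, with
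\[
L_1(I+sL_0)^{-1}L_2=(t-1)\Psi .
\]

In a small ball $O$ that meets the edge of the disk and is disjoint from $\rho(O)$, add $k$ standard pairs of untwisted bands $x_i,\ell_i$. Here $\theta(x_i,\ell_i)=1$, all other new Seifert pairings vanish, and the $\ell_i$ form an unlink in $O$. Add the images of these bands in $\rho(O)$.

We can change both Seifert pairings between two given bands by $\pm1$ as follows. Push a finger of the first band along an arc that avoids the axis, the rest of the surface and its own image, and pass it through the second band. Then do the same along the image of the arc. Only the pairings between these two bands, and between their images, are affected. Using such moves, and never moving a band $\ell_j$ or $\rho\ell_j$, we obtain an invariant Seifert surface $F$ with
\[
\lk(y_a,\ell_j)=(L_1)_{aj},\quad\lk(x_i,y_a)=(L_2)_{ia},\quad\theta(\ell_j,x_i)=(L_0)_{ij},\quad\theta(x_i,\ell_j)=(I+L_0)_{ij}.
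\]
Let $K'=\partial F$. The class $c$ still lies in the span of the $y_a$, where $\theta$ is unchanged. So $n(F)=n(F_0)$.

The curves $\ell_j$ still form a zero-framed unlink in $O$. They bound disjoint disks in $B^4$ near $O$, over which their framings extend. Surger the pushed-in surface $F$ along these disks and their images under the linear extension of $\rho$. The result is an equivariant surface for $K'$ that is equivariantly diffeomorphic to $F_0$.

It remains to compute $f_F$. Since $2-u=(1-t)s$, the matrix of $\lambda$ on the curves $y,x,\ell$ is
\[
\begin{pmatrix}
\lambda_0&(2-u)L_2^T&(2-u)L_1\\
(2-u)L_2&0&M\\
(2-u)L_1^T&M^*&0
\end{pmatrix},
\qquad M=(1-t)(I+sL_0),
\]
where $*$ denotes the conjugate transpose. The span $H$ of the $x_i$ and $\ell_j$ is nonsingular and orthogonal to $\tr H$. Projecting the $y_a$ orthogonally to $H$ changes $\lambda_0$ by
\[
-(2-u)^2\big(L_1M^{-1}L_2+(L_1M^{-1}L_2)^*\big)=2(2-u)^2\Psi .
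\]
By the symmetry of $\psi$, projecting orthogonally to $\tr H$ changes it by the same amount. Hence $V_F$ is the orthogonal sum of $V$ and $H\oplus\tr H$. The last summand has an invariant isotropic subspace of half its dimension, spanned by the $\ell_j$ and $\rho\ell_j$, so its signature function is zero. Thus $f_F=f_V$.
\end{proof}

\subsection{Diagonal forms}

\begin{lem}\label{lem:diagonal}
Let $g\ge1$ and $n\equiv g\pmod2$. There are polynomials
\[
\nu_1,\dots,\nu_g\in\{\pm1,\ \pm(2-u)\},\qquad\nu_{g+1},\dots,\nu_{2g}\in\{\pm(4-u^2)\},
\]
whose signs add up to zero on both sides of $u=2$, with the following property. For all $d_1,\dots,d_{2g}\in\cS$, the function
\[
\sum_i\sgn(\nu_id_i)+2n\one
\]
is the signature function of a knot that bounds an equivariant surface of genus $g$. If $g$ is even and $n=0$, we can choose the $\nu_i$ so that this is always a butterfly surface.
\end{lem}

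\begin{proof}
Put $\Gamma'=\Gamma[\frac12,\frac1{1-t}]$. We describe two kinds of invariant Seifert surface. For each we give an orthogonal basis of $H_1\otimes\Gamma'$ consisting of vectors with $\tr v=\pm v$. Such a vector contributes the diagonal entry $\lambda(v,v)$ if $\tr v=v$, and the entry $(4-u^2)\lambda(v,v)$ if $\tr v=-v$.

\emph{Genus one.} Given an odd integer $p$, choose $q=\pm1$ with $p\equiv-q\pmod4$, and let $r=(p-q)/2$, which is odd. Take the standard surface of the pretzel knot $P(q,r,q)$, with $h'$ running along the middle band. Let $y$ be the curve through the middle and left bands, and let $z=\rho y$. In the basis $y,z$ the symmetrized Seifert form is $\left(\begin{smallmatrix}q+r&r\\ r&q+r\end{smallmatrix}\right)$. So
\[
\lambda(y-z,y-z)=q(2-u),\qquad\lambda(y+z,y+z)=p(2-u),\qquad\lambda(y+z,y-z)=\pm(t-t^{-1}).
\]
Also $c=\pm(y+z)$, so $n(F)=p$. The vector $y-z$ is invariant. The projection $v$ of $y+z$ orthogonal to it satisfies $\tr v=-v$ and
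\[
\lambda(v,v)=p(2-u)-q(2+u)=-4q\,\delta,\qquad\delta=1+\tfrac14(pq+1)(u-2)\in\cS .
\]
Up to positive constants, the diagonal entries are $q(2-u)$ and $-q(4-u^2)\delta$.

\emph{Genus two.} Take a disk with one standard pair of bands $x,\ell$ and its image under $\rho$. This is a butterfly surface with $n(F)=0$, and $\lambda(x,\ell)=1-t$. The vectors $a_\pm=x/(1-t)\pm\ell$ are orthogonal and have squares $\pm2$. The four vectors $a_\pm+\tr a_\pm$ and $a_\pm-\tr a_\pm$ form an orthogonal basis. Up to positive constants, the diagonal entries are $1$, $-1$, $4-u^2$ and $-(4-u^2)$.

Let $F_0$ be the sum along $h'$ of $g$ surfaces of the first kind, whose parameters $p$ add up to $n$. In the butterfly case let it be the sum of $g/2$ surfaces of the second kind. Let $v_1,\dots,v_{2g}$ be the resulting basis, and let the $\nu_i$ be the diagonal entries with the factors $\delta$ omitted. Since $\delta\in\cS$ and $\delta^2\ge0$, these factors can be absorbed into the $d_i$. So it suffices to multiply each $\lambda_0(v_i,v_i)$ by a rational function of $u$ with the same sign as $d_i$.

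Let $\psi_i$ be the Hermitian form that agrees with $\lambda_0$ on the line of $v_i$ and has the other $v_j$ in its radical. It is compatible with $\tr$, and it takes values in $\Gamma'$ on $H_1(F_0)$. Choose $b$ so large that $2b>\deg d_i$ and that $(4-2u)^{2b}\psi_i$ is $4(2-u)^2$ times a form with values in $\Gamma$, for all $i$. Then choose an integer $a$ so large that each
\[
d_i^+=d_i+a(4-2u)^{2b}\in\cS
\]
is positive on $\R$. The $d_i^+$ are units of $\Gamma$, and $d_i/d_i^+-1=-a(4-2u)^{2b}/d_i^+$. So Lemma \ref{lem:modify} applies to
\[
\lambda_0+\sum_i\big(d_i/d_i^+-1\big)\psi_i .
\]
This form is diagonal in the basis $v_i$, with values $\lambda_0(v_i,v_i)\,d_i/d_i^+$.
\end{proof}

\subsection{Optimality}
The set $\cS$ contains polynomials that have exactly one real root, which is simple and lies in any prescribed open interval. Indeed, $\Z[\sqrt[3]2]\setminus\Z$ is dense in $\R$. If $\xi$ belongs to this set, its other two conjugates $\xi',\xi''$ are not real, and
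\begin{equation}\label{eq:cubic}
\big(1-\xi(u-2)\big)\big(1-\xi'(u-2)\big)\big(1-\xi''(u-2)\big)
\end{equation}
is an element of $\cS$ whose only real root is $2+1/\xi$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequalities follow from Proposition \ref{prop:lower}. Suppose now that $(g,n)$ controls $K$. We construct a knot with signature function $f_K$ that bounds an equivariant surface of genus $g$, and a butterfly surface if $n=0$. This suffices, because $\gamma$ and $\gamma_b$ depend only on the signature function. If $g=0$ then $f_K=0$ and we take the unknot.

Let $g\ge1$ and $f=f_K-2n\one$. From now on $m_\beta$ and $j_\beta$ refer to $f$. Starting from the polynomials $\nu_i$ of Lemma \ref{lem:diagonal}, we will multiply them by elements of $\cS$ until $\sum\sgn\nu_i=f$.

The irreducible factors of $\delta_K$ can be taken in $\cS$, and they do not vanish at $\pm2$. If such a factor $\delta$ has real roots, then $J_\beta$ has the same value $J\le2g$ at all of them. Multiply $\nu_1,\dots,\nu_J$ by $\delta$, and do this once for each such factor. Call $-2$ and the real roots of $\delta_K$ \emph{special}. For a special point $\beta$, let $T_\beta$ be the set of indices $i$ for which $\nu_i$ now changes sign at $\beta$. We claim that
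\begin{equation}\label{eq:signs}
|j_\beta|\le|T_\beta|,\qquad|m_\beta|\le2g-|T_\beta|,\qquad j_\beta\equiv m_\beta\equiv|T_\beta|\pmod2 .
\end{equation}
The congruence $j_\beta\equiv m_\beta$ holds because $f$ is even-valued. At a root of $\delta_K$ we have $|T_\beta|=J_\beta$. The inequalities then hold because $(g,n)$ controls $K$, and $j_\beta\equiv J_\beta$ by Proposition \ref{prop:f}(c). At $\beta=-2$ we have $|T_\beta|=g$. The inequalities are then the condition on $I_{-2}$, as in \eqref{eq:minus2}, and $j_{-2}\equiv n\equiv g$ by Proposition \ref{prop:f}(b).

By \eqref{eq:signs} we can choose $2g$ signs whose sum over $T_\beta$ is $j_\beta$ and whose sum over the other indices is $m_\beta$. Prescribe these signs for the $\nu_i$ just to the right of $\beta$, and the same signs, reversed on $T_\beta$, just to the left. The prescribed signs add up to $f(\beta^+)$ on the right and to $f(\beta^-)$ on the left.

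Near $u=2$ both $f$ and $\sum\sgn\nu_i$ vanish. We move away from $2$, in either direction, and treat the special points in order. Suppose that the two functions agree up to the next special point $\beta$. Just before $\beta$, the actual signs and the prescribed signs have the same sum. So they differ by a sequence of exchanges of a plus and a minus. To perform one exchange, multiply the two polynomials involved by a cubic \eqref{eq:cubic} whose root lies just before $\beta$, and closer to $\beta$ than the roots used for earlier exchanges. The cubic is positive on the side of its root that contains $2$. Between its root and $\beta$ it reverses two opposite signs. So $\sum\sgn\nu_i$ is unchanged up to $\beta$, and so is everything in the other direction. After these exchanges the signs near $\beta$ are the prescribed ones. The two functions then agree up to the following special point, or on the remaining ray if there is none.

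After finitely many steps $\sum\sgn\nu_i=f$, and Lemma \ref{lem:diagonal} provides the knot.
\end{proof}

\section{Examples and applications}

\subsection{Connected sums}

\begin{proof}[Proof of Corollary \ref{cor:sum}]
The hypothesis gives a root $\beta>-2$ of $\delta_K$ of odd multiplicity. By Proposition \ref{prop:f}(c) the function $f_K$ jumps at $\beta$, so $|f_K|\ge2$ on one side of $\beta$. The signature function of $\#^kK$ is $kf_K$. Now apply Theorem \ref{thm:ineq}(1) if $\beta>2$, and the Tristram--Levine bound if $\beta<2$. If $K$ has genus one and $\Delta_K\ne1$, then $\delta_K=1+a(u-2)$ for a nonzero integer $a$, and the root $2-1/a$ is simple and greater than $-2$.
\end{proof}

The summands may be given different directions. Indeed, changing the direction multiplies $\tr$ by a power of $t$, which does not affect $f_K$ on $(-2,\infty)$.

\begin{exa}
For odd $q$ and $r$ the pretzel knot $K=P(q,r,q)$ bounds an invariant Seifert surface of genus one. So $\eg(\#^kK)=k$ whenever $\Delta_K\ne1$. This covers the figure-eight knot $P(1,-3,1)$ and the stevedore knot $P(1,-5,1)$. It also covers the slice knots $P(a,-a,a)$, with $a\ge3$ odd, that are considered in \cite{MP}. For the stevedore knot, the proof of Lemma \ref{lem:diagonal} gives the diagonal entries $2-u$ and $(u^2-4)(5-2u)$. Hence $\ts_t=-2$ for $t>2$, and the sums of this slice knot attain equality in Theorem \ref{thm:ineq}(1).
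\end{exa}

\subsection{Examples at negative parameters}

\begin{exa}
Apply Lemma \ref{lem:diagonal} with $g=1$, taking $d_1=d_2$ to be a cubic \eqref{eq:cubic} with root $\alpha<-2$. We get a knot with $\eg\le1$ whose signature function jumps by $4$ at $\alpha$. Its $k$-fold sum has $\eg=k$, and attains equality in Theorem \ref{thm:ineq}(2) and (3) and in $|\widetilde J|\le2\eg$.

Next start from the butterfly entries $1,\,-1,\,4-u^2,\,u^2-4$, and multiply the second and third by a cubic with root in $(-2,2)$. This gives a knot with $\ts=4$ and $\bg=2$, which attains equality in (4).
\end{exa}

\begin{exa}
Start again from the butterfly entries, and take cubics with roots $\alpha_3<\alpha_2<\alpha_1<-2$. Multiply the entry $-1$ by the cubics with roots $\alpha_1$ and $\alpha_2$, and multiply the entry $1$ by the remaining cubic. The resulting knot $K$ has $\bg(K)\le2$. Its signature function is $2$ on $(\alpha_2,\alpha_1)$, is $-2$ on $(-\infty,\alpha_3)$, and is zero elsewhere. Theorem \ref{thm:ineq} only gives $\eg(K)\ge1$. But no interval $[2n-2,2n+2]$ with $n$ odd contains both $2$ and $-2$, so Theorem \ref{thm:main} shows that $\eg(K)=2$.
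\end{exa}

\subsection{Final remarks}
The proof of Theorem \ref{thm:main} also characterizes signature functions, as Livingston \cite{L2} did in the classical case. An even-valued step function is the signature function of a directed strongly invertible knot if and only if it vanishes near $2$, has $j_{-2}$ even, and satisfies Proposition \ref{prop:f}(c) for some polynomial in $\cS$.

Our treatment of fixed circles uses smoothness, and we have not proved Theorem \ref{thm:ineq}(3) and (4), or Theorem \ref{thm:main}, for locally flat surfaces. We also use that the extension of $\rho$ is an involution. So, unlike the bound of Miller and Powell, our arguments do not apply to surfaces that are invariant only up to isotopy.

\end{document}
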